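\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ASM}{\operatorname{ASM}}
\newcommand{\quilt}{\operatorname{Quilts}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\up}{\operatorname{up}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open problem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Sharp Asymptotics for Chain Quilts and Boolean Quilts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Billey and Konvalinka showed that quilts of alternating sign matrices on a fixed poset and a long chain are counted by a polynomial, and they found its leading term. We estimate this polynomial for all posets and all lengths at once, with an error term of optimal order. When the chain is replaced by a Boolean lattice, we determine the number of quilts on any fixed poset up to a factor $1+o(1)$. This proves their conjecture on the growth rate and extends Korshunov's formula for the Dedekind numbers. We also find the asymptotics of the logarithm of the number of Boolean quilts uniformly in the poset.
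\end{abstract}

\maketitle

\section{Introduction}

The corner sum matrix of an alternating sign matrix (ASM) is a function on a product of two chains that grows by $0$ or $1$ along each cover relation. Billey and Konvalinka \cite{BK} replaced the two chains by ranked posets $P$ and $Q$ and called the resulting functions \emph{quilts}. Rank functions of matrices, flag matroids and monotone Boolean functions are all examples. Counting quilts is \#P-complete in general, so it is natural to look for asymptotic formulas. The goal of this paper is to find sharp ones when $Q$ is a chain $C_n$ or a Boolean lattice $B_n$.

Let $k=\rank P$ and $b=\sum_{x\in P}\rank x$, and let $S(P)$ be the set of standard quilts, recalled in Section~\ref{sec:background}. The main theorem of \cite{BK} says that $|\quilt(P,C_n)|$ is a polynomial in $n\ge k$ with leading term $\frac{|S(P)|}{b!}n^b$. This describes the count when $P$ is fixed and $n\to\infty$. Our first result, stated with explicit constants as Theorem~\ref{thm:chain}, removes that restriction.

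\begin{theorem}\label{thm:A}
For every poset $P$ and every $n\ge k$,
\[
|\quilt(P,C_n)|=\frac{|S(P)|}{b!}\,(n+k-1)^b\exp\!\big(O(kb^2/n^2)\big),
\]
where the implied constant is absolute. The order of the error term is best possible.
\end{theorem}

It follows that the leading term alone is a valid approximation when $n/(kb)\to\infty$, and that this range cannot be enlarged. For rectangular ASMs, the formula in \cite[Cor.~1.2]{BK} breaks down when $k$ reaches $n^{1/3}$, and the theorem continues it beyond that point.

\begin{cor}\label{cor:asm}
If $k=o(n^{2/5})$, then the number of $k\times n$ ASMs satisfies
\[
|\ASM_{k,n}|\sim (n+k-1)^{\binom{k+1}2}\prod_{i=0}^{k-1}\frac{(2i)!}{(k+i)!}.
\]
If $k^3/n\to\lambda<\infty$, replacing $n+k-1$ by $n$ loses a factor tending to $e^{\lambda/2}$.
\end{cor}

Much less was known for Boolean quilts. Put $m=\lfloor n/2\rfloor$. The bounds in \cite[Thm.~8.2]{BK} determine $\ln|\quilt(P,B_n)|/\binom nm$ up to a factor depending on $P$, and \cite[Rem.~8.3]{BK} predicts that this ratio converges to $b\ln2$. We prove the prediction and go on to determine the number of quilts itself. Define
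\begin{equation}\label{eq:W}
W_r=W_{n-r}=\sum_{i=1}^r\binom n{m+2i-1-r}\quad(0\le r\le m),\qquad W=\sum_{x\in P}W_{\rank x}.
\end{equation}

\begin{theorem}\label{thm:B}
For every fixed $P$,
\[
|\quilt(P,B_n)|=\big(\kappa+O(n^{-1/2})\big)\,2^{W}e^{\Lambda},
\]
where $\kappa=1$ for even $n$, $\kappa=2$ for odd $n$, and $\Lambda$ is the explicit sum over the elements and cover relations of $P$ in \eqref{eq:Lambda}. In particular, $\ln|\quilt(P,B_n)|/\binom nm\to b\ln 2$.
\end{theorem}

On the logarithmic scale, we can again treat all posets at once.

\begin{theorem}\label{thm:C}
For every $n\ge2$ and every $P$ of rank at most $n$,
\[
W\le\log_2|\quilt(P,B_n)|\le\big(1+O(n^{-1/4}\ln^2n)\big)W,
\]
where the implied constant is absolute. For example, $\log_2|\quilt(B_n,B_n)|\sim2^{2n-1}$.
\end{theorem}

The case $P=C_1$ of Theorem~\ref{thm:B} is Korshunov's asymptotic solution of Dedekind's problem \cite{Kor}. Sapozhenko \cite{Sap} reproved it with graph containers, and Jenssen, Malekshahian and Park \cite{JMP} refined it with the cluster expansion. Their approach was extended to powers of a chain by Jenssen, Park and Sarantis \cite{JPS} and by Ashkenazi \cite{Ash}. We follow the same plan. The additional difficulty for quilts is that $b$ monotone Boolean functions interact, and most of them change value away from the middle level, where individual shadows need not expand. We therefore prove the expansion and container lemmas that we need. The proof of Theorem~\ref{thm:A} is unrelated to these methods. It replaces sums by integrals one rank at a time, in the spirit of Lindeberg's proof of the central limit theorem.

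Section~\ref{sec:background} collects definitions and quoted results, and Section~\ref{sec:posets} encodes quilts by two auxiliary posets. Chain quilts are counted in Section~\ref{sec:chain}. Section~\ref{sec:containers} contains the expansion and container lemmas, which are applied to Boolean quilts in Section~\ref{sec:boolean}. We end in Section~\ref{sec:final} with the questions that our results leave open.

\section{Background}\label{sec:background}

\subsection{Posets and quilts}

Throughout, $P$ is a finite ranked poset of rank $k\ge1$ with least element $\hat0$ and greatest element $\hat1$. We write $[n]=\{1,\dots,n\}$ and $t_+=\max\{t,0\}$. The chain $C_n$ is $\{0,\dots,n\}$, and $B_n$ is the lattice of subsets of $[n]$.

Let $Q$ be another such poset, of rank $n\ge k$. A \emph{quilt} of type $(P,Q)$ is a map $f\colon P\times Q\to\N$ that vanishes when either argument is $\hat0$, has $f(\hat1,\hat1)=k$, and increases by $0$ or $1$ along every cover relation of $P\times Q$. Quilts of type $(C_k,C_n)$ correspond to $k\times n$ ASMs. We use the following facts from \cite[\S3]{BK}.
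\begin{itemize}
\item The least and greatest quilts are $(\rank x+\rank y-n)_+$ and $\min\{\rank x,\rank y\}$. In particular, $f(x,\hat1)=\rank x$.
\item A \emph{Dedekind map} of rank $r$ is a surjection $Q\to C_r$ that increases by $0$ or $1$ along covers. If $d_r(Q)$ counts these maps, then $|\quilt(P,Q)|\le\prod_{x\in P}d_{\rank x}(Q)$.
\item A \emph{jump} of $f\in\quilt(P,C_n)$ at $x$ is a number $j$ with $f(x,j)>f(x,j-1)$. Passing to jumps identifies $\quilt(P,C_n)$ with the assignments of a $(\rank x)$-subset of $[n]$ to each $x$ such that the sets $\{s_1<s_2<\cdots\}$ at $x$ and $\{t_1<t_2<\cdots\}$ at $y\gtrdot x$ satisfy $t_i\le s_i\le t_{i+1}$.
\end{itemize}
A quilt of type $(P,C_b)$ is \emph{standard} if each element of $[b]$ occurs exactly once as a jump. We abbreviate $\nu=|S(P)|/b!$.

\subsection{Shadows and cluster expansions}

Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lov} says that a family of $\binom zp$ sets of size $p$, with $z\ge p$ real, covers at least $\binom z{p-1}$ sets of size $p-1$. A graph of maximum degree $\Delta$ has at most $(e\Delta)^s$ connected $s$-element vertex sets containing a given vertex \cite[Lemma 2.1]{GK}.

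A \emph{polymer model} is a finite set of polymers $A$ with weights $w(A)\ge0$ and a symmetric, reflexive incompatibility relation $\nsim$. Its partition function $\Xi$ is the sum of $\prod w(A)$ over all sets of pairwise compatible polymers. A \emph{cluster} $\mathcal K$ is an ordered tuple of polymers whose incompatibility graph is connected. Its weight $w(\mathcal K)$ is the product of the polymer weights times the Ursell coefficient of that graph, which is $1$ for one polymer and $-1/2$ for two.

\begin{theorem}[Koteck\'y--Preiss {\cite{KP}}; see {\cite[\S2.1]{JMP}}]\label{thm:KP}
Suppose that functions $\eta,\theta\ge0$ satisfy $\sum_{A'\nsim A}w(A')e^{\eta(A')+\theta(A')}\le\eta(A)$ for all polymers $A$. Then $\ln\Xi=\sum_{\mathcal K}w(\mathcal K)$, the series converges absolutely, and for every $A$,
\[
\sum_{\mathcal K\nsim A}|w(\mathcal K)|\exp\Big(\sum_{A'\in\mathcal K}\theta(A')\Big)\le\eta(A).
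\]
Here $\mathcal K\nsim A$ means that some member of $\mathcal K$ is incompatible with $A$.
\end{theorem}

\section{Two posets attached to quilts}\label{sec:posets}

The posets in this section restate the definition of a quilt in the language of order-preserving maps and order ideals. See H\"ongesberg, Konvalinka and Rubey \cite{HKR} for a study of the quilt lattice and its join-irreducible elements.

\begin{defin}
The \emph{jump poset} $\Gamma$ consists of the pairs $(x,i)$ with $x\in P$ and $1\le i\le\rank x$. Its order is generated by
\[
(y,i)\lessdot(x,i)\lessdot(y,i+1)\qquad\text{for }x\lessdot y,\ 1\le i\le\rank x.
\]
The \emph{height} of $(x,i)$ is $h(x,i)=2i-1-\rank x$.
\end{defin}

Each generating relation raises the height by one, so these are exactly the covers. The map $(x,i)\mapsto(x,\rank x+1-i)$ reverses the order and negates the height.

\begin{lemma}\label{lem:Gamma}
The poset $\Gamma$ has $b$ elements and the following properties.
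\begin{enumerate}
\item If $i<\rank x$, then $(x,i)\lessdot\gamma\lessdot(x,i+1)$ for some $\gamma$.
\item It is ranked, of rank $\ell=2k-2$, with least element $(\hat1,1)$ and greatest element $(\hat1,k)$.
\item For $n\ge k$, quilts of type $(P,C_n)$ correspond to order-preserving maps $\phi\colon\Gamma\to[n]$ with $\phi(x,i)<\phi(x,i+1)$ for all $i<\rank x$.
\item The order-preserving maps $\Gamma\to[0,1]$ form a polytope of volume $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $\gamma=(x',i)$ with $x'\lessdot x$. If $x\ne\hat1$, then $(x,i)$ has both an upper and a lower cover, and together with (1) this gives (2). For (3), let $\phi(x,i)$ be the $i$-th smallest jump at $x$. Standard quilts then become linear extensions of $\Gamma$, and each linear extension contributes a simplex of volume $1/b!$ to the order polytope \cite{Sta}.
\end{proof}

\begin{defin}
Let $R$ be the poset on $\Gamma\times B_n$ generated by
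\begin{enumerate}
\item[(R1)] $(\gamma,T)\lessdot(\gamma,T')$ for $T\lessdot T'$,
\item[(R2)] $(\gamma',T)\lessdot(\gamma,T)$ for $\gamma\lessdot\gamma'$,
\item[(R3)] $(x,i+1,T')\lessdot(x,i,T)$ for $T\lessdot T'$ and $i<\rank x$.
\end{enumerate}
Its $j$-th \emph{level} is $R_j=\{(\gamma,T):|T|-h(\gamma)=j\}$.
\end{defin}

Each relation raises the level by one. The \emph{mirror map} $(x,i,T)\mapsto(x,\rank x+1-i,[n]\setminus T)$ reverses the order and sends $R_j$ to $R_{n-j}$. Note that $|R_m|=W$ when $n\ge2k$.

\begin{lemma}\label{lem:R}
For $n\ge k$, the map $f\mapsto\{(x,i,T):f(x,T)<i\}$ is a bijection from $\quilt(P,B_n)$ to the order ideals of $R$ that contain every $(\gamma,\emptyset)$ and no $(\gamma,[n])$.
\end{lemma}

\begin{proof}
By (R2) and Lemma~\ref{lem:Gamma}(1), an ideal containing $(x,i,T)$ with $i<\rank x$ contains $(x,i+1,T)$. Hence every ideal has the displayed form for a unique $f$ with $0\le f(x,T)\le\rank x$. Closure under (R2) is the growth rule in $x$. Closure under (R1) and (R3) is the growth rule in $T$. The last two conditions say that $f(x,\emptyset)=0$ and $f(x,[n])=\rank x$.
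\end{proof}

\section{Enumeration of chain quilts}\label{sec:chain}

In this section, $\bar n=n+k-1$, and $\Gamma_0,\dots,\Gamma_\ell$ are the ranks of $\Gamma$.

\begin{theorem}\label{thm:chain}
For every $P$ and every $n\ge k$,
\[
e^{-16kb^2/n^2}\le\frac{|\quilt(P,C_n)|}{\nu\,\bar n^{\,b}}\le e^{kb^2/n^2}.
\]
\end{theorem}

We compare both quantities with the number $\Omega(n)$ of order-preserving maps $\Gamma\to[n]$. Sorting these maps by their images gives
\begin{equation}\label{eq:Omega}
\Omega(n)=\sum_{r=1}^b e_r\binom nr,\qquad e_r\ge0.
\end{equation}
We set $\binom nr=0$ for all integers $n<r$, so that $\Omega(n)=0$ for $n\le0$.

\begin{lemma}\label{lem:round}
Let $d_1,\dots,d_p\in\R$, let $U$ be uniform on $[-\frac12,\frac12]$, and put $X_i=\lceil d_i+U-\frac12\rceil_+$. Then
\[
\prod_i(d_i)_+\le\E\prod_iX_i\le\frac12\prod_i(d_i-1)_++\frac12\prod_i(d_i+1)_+.
\]
\end{lemma}

\begin{proof}
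If some $d_i\le0$, then the first two expressions vanish. Otherwise $\E X_i=d_i$ for all $i$. The $X_i$ are nonnegative increasing functions of $U$, so the first inequality follows from Chebyshev's association inequality.

For the second, put $\alpha_i=(d_i-1)_+$ and $\beta_i=d_i+1-\alpha_i$. Then $X_i=\alpha_i+\beta_i\xi_i$ with $0\le\xi_i\le1$ and $\E\xi_i\le\frac12$. Every nonempty product of the $\xi_i$ has mean at most $\frac12$. Expanding gives $\E\prod X_i\le\prod\alpha_i+\frac12\big(\prod(\alpha_i+\beta_i)-\prod\alpha_i\big)$.
\end{proof}

\begin{prop}\label{prop:Omega}
We have $\Omega(n)\le\nu\bar n^be^{kb^2/n^2}$ for $n\ge1$, and $\Omega(n)\ge\nu\bar n^be^{-2kb^2/n^2}$ for $n\ge2b$.
\end{prop}

\begin{proof}
For $0\le j\le\ell+1$ and $t\in\R$, let $H_j(t)$ be the measure of the set of strictly order-preserving maps $\psi\colon\Gamma\to(-t,0)$. Here a coordinate in $\Gamma_i$ carries Lebesgue measure if $i<j$, and counting measure on $\Z+\frac{i+1}2$ if $i\ge j$. Thus $H_{\ell+1}(t)=\nu t_+^b$. At the other extreme, the substitution $\psi=\phi+\frac{i-1}2-\bar n$ on $\Gamma_i$ shows that
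\begin{equation}\label{eq:H0}
H_0(\bar n+s)=\Omega(n+\xi)\qquad\text{if }\xi\in\Z\text{ and }|s-\xi|<\tfrac12.
\end{equation}

Fix $j\le\ell$, and fix the values of $\psi$ outside $\Gamma_j$, subject to the constraints that do not involve $\Gamma_j$. Each $\gamma\in\Gamma_j$ is then confined, independently of the others, to an interval $(a_\gamma,a'_\gamma)$. Its left end is the largest value on a lower cover, or $-t$ if $j=0$. Its right end is the smallest value on an upper cover, or $0$ if $j=\ell$. In both $H_j$ and $H_{j+1}$ we have $a'_\gamma\in\Z+\frac j2$. So the interval contains $\lceil d_\gamma-\frac12\rceil_+$ points of $\Z+\frac{j+1}2$, where $d_\gamma=a'_\gamma-a_\gamma$.

The ranks below $j$ carry Lebesgue measure, so we may translate all of them by $-s$. This replaces $t$ by $t+s$ and each $d_\gamma$ by $d_\gamma+s$. Therefore
\[
H_j(t+s)=\int\prod_{\gamma\in\Gamma_j}\lceil d_\gamma+s-\tfrac12\rceil_+,\qquad
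H_{j+1}(t+s)=\int\prod_{\gamma\in\Gamma_j}(d_\gamma+s)_+,
\]
where both integrals are taken over the same measure space, which does not depend on $s$. Define $\mathsf AH(t)=\E H(t+U)$ and $\mathsf BH(t)=\frac12(H(t-1)+H(t+1))$. Lemma~\ref{lem:round} gives $H_{j+1}\le\mathsf AH_j\le\mathsf BH_{j+1}$. The two operators commute and preserve inequalities, so
\[
H_{\ell+1}\le\mathsf A^{\ell+1}H_0\le\mathsf B^{\ell+1}H_{\ell+1}.
\]
Let $\Sigma$ be a sum of $\ell+1$ independent copies of $U$, let $\xi$ be the integer nearest to $\Sigma$, and let $\zeta$ be a sum of $\ell+1$ independent uniform signs. Evaluating at $\bar n$ and using \eqref{eq:H0}, we get
\begin{equation}\label{eq:sandwich}
\nu\bar n^b\le\E\,\Omega(n+\xi)\le\nu\,\E(\bar n+\zeta)_+^b\le\nu\bar n^b\,\E e^{b\zeta/\bar n}\le\nu\bar n^be^{kb^2/n^2}.
\end{equation}
By \eqref{eq:Omega}, $\Omega$ is convex on $\Z$. Since $\xi$ is symmetric, $\Omega(n)\le\E\,\Omega(n+\xi)$, which proves the upper bound.

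Now let $n\ge2b$ and $r\le b$. By log-concavity, $\binom{n+s}r\le e^{\lambda s}\binom nr$ for all $s\in\Z$, where $\lambda=\ln\frac{n+1}{n+1-r}\le2b/n$. As $|\xi|\le2|\Sigma|$, we have
\[
\E e^{\lambda\xi}\le\E\cosh(2\lambda\Sigma)\le e^{(\ell+1)\lambda^2/6}\le e^{2kb^2/n^2}.
\]
So $\E\,\Omega(n+\xi)\le e^{2kb^2/n^2}\Omega(n)$, and the lower bound follows from \eqref{eq:sandwich}.
\end{proof}

It remains to account for the strict inequalities in Lemma~\ref{lem:Gamma}(3).

\begin{lemma}\label{lem:strict}
If $n\ge4b$, then $|\quilt(P,C_n)|\ge e^{-8kb^2/n^2}\Omega(n)$.
\end{lemma}

\begin{proof}
Let $\phi\colon\Gamma\to[n]$ be a uniformly random order-preserving map. Let $J\subseteq[\ell]$ be the set of $j$ such that $\phi$ is constant on some cover from $\Gamma_{j-1}$ to $\Gamma_j$. By Lemma~\ref{lem:Gamma}(1), $\phi$ is a quilt whenever $J$ has no two consecutive elements.

For $I\subseteq[\ell]$, subtracting $|I\cap[j]|$ from $\phi$ on each $\Gamma_j$ shows that exactly $\Omega(n-|I|)$ maps have $J\cap I=\emptyset$. Choose $r$ with probability $e_r\binom nr/\Omega(n)$, and then a uniform $r$-subset $J'$ of $[n]$. By \eqref{eq:Omega}, $J'$ avoids $I$ with the same probability as $J$ does. By inclusion--exclusion, $J$ and $J'\cap[\ell]$ have the same distribution.

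Given $r$, reveal the membership of $1,\dots,\ell$ in $J'$ one at a time. Since $\ell<b$, each conditional probability is at most $b/(n-\ell)\le p$, where $p=4b/(3n)\le\frac13$. So $J'\cap[\ell]$ can be coupled inside a set that contains each element independently with probability $p$. By Harris's inequality \cite{Har}, the latter has no two consecutive elements with probability at least $(1-p^2)^\ell\ge e^{-8kb^2/n^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
The upper bound follows from Proposition~\ref{prop:Omega}, and so does the lower bound for $n\ge4b$ once we apply Lemma~\ref{lem:strict}.

Let $n<4b$. Adding $i-1$ to $\phi(x,i)$ turns any order-preserving map into $[n-k+1]$ into a quilt. Rounding real maps up shows that $\Omega(n-k+1)\ge\nu(n-k+1)^b$. It is therefore enough to check that
\[
b\ln\frac{n+k-1}{n-k+1}\le\frac{16kb^2}{n^2}.
\]
If $n\ge2k$, the left side is at most $4bk/n$, which suffices because $n<4b$. If $n<2k$, it is at most $b\ln(3k)\le2bk$, which suffices because $b\ge k^2/2$.
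\end{proof}

\begin{cor}\label{cor:range}
The coefficient of $n^{b-1}$ in $|\quilt(P,C_n)|$ is $(k-1)b\nu$. If $k\ge2$ and $n\ge100b$, then
\[
\frac{kb}{3n}\le\ln\frac{|\quilt(P,C_n)|}{\nu n^b}\le\frac{2kb}n.
\]
In this range, $|\quilt(P,C_n)|\sim\nu n^b$ holds if and only if $kb=o(n)$.
\end{cor}

\begin{proof}
The quantity $b\ln(\bar n/n)$ lies between $b(k-1)/n-bk^2/(2n^2)$ and $b(k-1)/n$, and $k\le b$. Combine this with Theorem~\ref{thm:chain}.
\end{proof}

Corollary~\ref{cor:asm} is the case $P=C_k$ of Theorem~\ref{thm:chain}, with the value of $\nu$ from \cite[Cor.~1.2]{BK}.

\begin{example}
For $P=B_3$ we have $b=12$ and $|S(P)|=1344$. According to \cite[App.~B]{BK}, there are $671600$ quilts of type $(B_3,C_7)$. The leading term $\nu\,7^{12}$ is about $3.9\cdot10^4$, while $\nu\,9^{12}$ is about $7.9\cdot10^5$.
\end{example}

The next result shows that the error $kb^2/n^2$ is attained, which completes the proof of Theorem~\ref{thm:A}.

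\begin{prop}\label{prop:sharp}
Fix $k\ge2$ and $y>0$. Let $P$ be obtained from $C_k$ by replacing its coatom with $j$ incomparable coatoms. If $j,n\to\infty$ with $b/n\to y$, then
\[
\frac{|\quilt(P,C_n)|}{\nu\bar n^b}\longrightarrow\Big(\frac y2\coth\frac y2\Big)^{k-2}\Big(\frac{y/2}{\sinh(y/2)}\Big)^2.
\]
For small $y$, the logarithm of the limit is $(k-3)y^2/12+O(ky^4)$.
\end{prop}

\begin{proof}
Put $r=k-1$, so that $b=rj+O(1)$. Let $t_1<\dots<t_k$ be the jumps at $\hat1$ and $s_1<\dots<s_{r-1}$ the jumps at rank $k-2$, with $s_0=-\infty$ and $s_r=\infty$. The $i$-th jump at a coatom lies in $[\max\{s_{i-1},t_i\},\min\{s_i,t_{i+1}\}]$. Let $d_i$ count the integers in this interval. Put $g_0=t_1-1\ge0$, $g_r=n-t_k\ge0$, and $g_i=s_i-t_{i+1}\in\Z$ for $0<i<r$. Then $(d,g)$ determines $(s,t)$, and $\sum d_i=\bar n-1-|g|$, where $|g|=\sum|g_i|$.

Given $(d,g)$, the coatoms can be filled in at most $(\prod d_i)^j$ ways and the lower ranks in at most $n^{k^2}$ ways. For each small $\varepsilon>0$, the AM--GM inequality shows that the terms with some $|d_i-n/r|>\varepsilon n$ form an exponentially small part of the total. In the other terms, the coatoms contribute $(1+O(j/n^2))(\prod d_i)^j$. The lower ranks contribute $1+O(\varepsilon)+o(1)$ times the volume of real interlacing arrays below a row with equal gaps $n/r$. The volume $\nu\bar n^b$ has the same description, with integrals in place of sums and with $\sum d_i=\bar n-|g|$.

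For fixed $g$, the sum of $(\prod d_i)^j$ over $d$ is asymptotic to the corresponding integral, since its peak has width of order $\sqrt n$. That integral is proportional to $(\sum d_i)^{rj+r-1}$. By dominated convergence, the ratio tends to $\sum_ge^{-y(1+|g|)}\big/\int e^{-y|g|}\,dg$, which is the stated product.
\end{proof}

\section{Expansion and containers}\label{sec:containers}

In this section $P$ is fixed and $n$ is large. Implied constants, and constants $c>0$ that may change from line to line, depend only on $P$. The Hasse diagram of $R$ has maximum degree at most $3n$.

Fix $j\ge m$, and put $X=R_{j+1}$ and $Y=R_j$. For $A\subseteq X$, let $\partial A\subseteq Y$ be the set of lower covers of elements of $A$. The \emph{closure} of $A$ is $[A]=\{v\in X:\partial v\subseteq\partial A\}$. We call $A$ \emph{linked} if it is connected when elements with a common lower cover are joined. The maximal linked subsets of $A$ are its \emph{components}. We call $A$ \emph{admissible} if $j\ge n/2$, or if $j=(n-1)/2$ and $|[A]|\le\frac34|X|$. Taking the closure preserves $\partial A$, linkedness and admissibility.

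A subscript $\gamma$ denotes the part of a set with first coordinate $\gamma$. Let $H$ be the bipartite graph of (R1) covers between $X$ and $Y$. Its degrees on $X_\gamma$ and $Y_\gamma$ are
\[
p_\gamma=j+1+h(\gamma)\ge n/2-k,\qquad q_\gamma=(n-j-h(\gamma))_+\le n/2+k,
\]
and two vertices have at most one common neighbor in $H$.

\begin{lemma}\label{lem:expand}
Let $A\subseteq X$ be nonempty and admissible, and put $G=\partial A$ and $t=|G|-|A|$. Then:
\begin{enumerate}
\item $t\ge c|G|/n$;
\item $\sum_\gamma(q_\gamma/p_\gamma)|F_\gamma|\le|F|+O\big((t+|G\setminus F|)/n\big)$ for every $F\subseteq G$;
\item $|G|\ge|A|(n/2-k)-\binom{|A|}2$, and $|G|\ge n|A|/18$ if $|A|\le n^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part of (3) follows from the properties of $H$. For the second, write a nonzero $|A_\gamma|$ as $\binom z{p_\gamma}$. Then $z<p_\gamma+5$, and Lov\'asz's bound gives $|G_\gamma|\ge p_\gamma|A_\gamma|/6$.

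Counting edges of $H$ gives
\begin{equation}\label{eq:LYM}
p_\gamma|A_\gamma|\le q_\gamma|G_\gamma|
\end{equation}
for any $A\subseteq X$. If $j\ge n/2+k$, then $q_\gamma/p_\gamma\le1-1/n$, and (1) and (2) follow.

Assume that $j<n/2+k$. Put $M=\binom nm$ and $\sigma=j-(n-1)/2\ge0$. Both $|X_\gamma|$ and $|Y_\gamma|$ are $M(1+O(1/n))$, and
\[
|Y_\gamma|-|X_\gamma|=\frac{p_\gamma-q_\gamma}{p_\gamma}|Y_\gamma|=\frac{4M}n\big(\sigma+h(\gamma)+O(1/n)\big).
\]
Define
\[
\alpha_\gamma=\frac{|A_\gamma|}{|X_\gamma|},\quad\beta_\gamma=\frac{|G_\gamma|}{|Y_\gamma|},\quad\alpha=\max_\gamma\alpha_\gamma,\quad\varepsilon=\sum_\gamma(\beta_\gamma-\alpha_\gamma),\quad\delta=(\alpha_{(\hat1,k)}-\alpha_{(\hat1,1)})_+.
\]
By \eqref{eq:LYM}, $\beta_\gamma\ge\alpha_\gamma$. By (R2), $\alpha_\gamma\le\beta_{\gamma'}$ whenever $\gamma\lessdot\gamma'$. Summing along a saturated chain gives
\begin{equation}\label{eq:mono}
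\alpha_\gamma\le\alpha_{\gamma'}+\varepsilon\qquad\text{for }\gamma\le\gamma'.
\end{equation}
Pair each $(x,i)$ with $(x,\rank x+1-i)$. These elements are comparable and have opposite heights, so \eqref{eq:mono} yields $\sum_\gamma h(\gamma)\alpha_\gamma\ge\delta-O(\varepsilon)$. Hence
\begin{equation}\label{eq:Delta}
\Delta:=\sum_\gamma\alpha_\gamma(|Y_\gamma|-|X_\gamma|)\ge\frac{4M}n\big(\sigma\alpha+\delta-O(\varepsilon+\alpha/n)\big).
\end{equation}

We claim that $n\varepsilon+\sigma\alpha+\delta\ge c\alpha$. This is clear unless $\sigma=0$ and $\varepsilon,\delta\le\alpha/100$. In that case \eqref{eq:mono} shows that all $\alpha_\gamma$ are at least $0.97\alpha$, so admissibility gives $\alpha\le0.8$. Choose $\gamma$ with $\alpha_\gamma=\alpha$, and write $p=p_\gamma$ and $|A_\gamma|=\binom zp$. Then
\[
0.8\ge\alpha=\prod_{i=0}^{p-1}\Big(1-\frac{n-z}{n-i}\Big)\ge1-2(n-z),
\]
so $n-z\ge0.1$. Lov\'asz's bound gives $\beta_\gamma/\alpha_\gamma\ge\frac{n-p+1}{z-p+1}\ge1+\frac1{10n}$, which proves the claim.

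Since $t=\sum_\gamma(\beta_\gamma-\alpha_\gamma)|Y_\gamma|+\Delta$, the claim and \eqref{eq:Delta} give $t\ge cM(\varepsilon+\alpha/n)$. This proves (1), because $|G|=O(M(\varepsilon+\alpha))$. Moreover,
\[
|G|-\sum_\gamma\frac{q_\gamma}{p_\gamma}|G_\gamma|=\sum_\gamma\beta_\gamma(|Y_\gamma|-|X_\gamma|)=\Delta+O(M\varepsilon/n)\ge-O(t/n).
\]
This is (2) for $F=G$, and the general case follows from $q_\gamma/p_\gamma=1+O(1/n)$.
\end{proof}

The proof of the next lemma adapts Sapozhenko's approximation method \cite{Sap}. Lemma~\ref{lem:expand}(2) takes the place of the usual comparison of degrees on the two sides.

\begin{lemma}\label{lem:container}
Fix $v_0\in X$ and integers $g\ge n^4$ and $t$. Let $\mathcal A$ be the family of admissible linked sets $A=[A]$ with $v_0\in A$, $|\partial A|=g$ and $|A|=g-t$. There is a family $\mathcal Z$ of subsets of $X$, each of size at most $g$, such that every member of $\mathcal A$ lies in a member of $\mathcal Z$ and
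\[
\sum_{Z\in\mathcal Z}2^{|Z|}\le2^{g-cg/(n\ln n)}.
\]
\end{lemma}

\begin{proof}
Let $A\in\mathcal A$ and $G=\partial A$, so that $t\ge cg/n$. Neighbors and neighborhoods $N(\cdot)$ refer to $H$. Suppose that sets $A\subseteq Z\subseteq X$ and $F\subseteq G$ satisfy:
\begin{enumerate}
\item[(i)] each vertex of $G\setminus F$ has at most $\sqrt n$ neighbors in $A$;
\item[(ii)] each vertex of $Z\setminus A$ has at most $\sqrt n$ neighbors outside $F$.
\end{enumerate}
Counting the edges at $Z_\gamma$ gives $p_\gamma|Z_\gamma|\le q_\gamma|F_\gamma|+\sqrt n(|Z_\gamma\setminus A|+|G_\gamma\setminus F|)$. Divide by $p_\gamma$, sum over $\gamma$, and apply Lemma~\ref{lem:expand}(2). Since $|Z|-|F|=|Z\setminus A|+|G\setminus F|-t$, we obtain
\begin{equation}\label{eq:key}
|Z\setminus A|+|G\setminus F|\le\big(1+O(n^{-1/2})\big)t.
\end{equation}

We now build such a pair from a small amount of data. Put each vertex of $G$ into $K_1$ independently with probability $\rho=10n^{-3/2}\ln n$. Let $K_2=N(K_1)\setminus A$ and $F_0=N(N(K_1)\setminus K_2)\subseteq G$. There are at most $(n/2+k)g-(n/2-k)(g-t)=O(nt)$ edges from $G$ to $X\setminus A$, so $\E|K_2|=O(\rho nt)$. Let $K_3$ consist of the vertices of $G\setminus F_0$ with more than $\sqrt n$ neighbors in $A$. A vertex with that many neighbors in $A$ reaches at least $n^{3/2}/3$ distinct vertices of $G$ through them, and it lies in $F_0$ if any of these is in $K_1$. Hence $\E|K_3|\le gn^{-3}$. Fix a choice with $|K_1|+|K_2|+|K_3|=O(tn^{-1/2}\ln n)$.

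The set $F=F_0\cup K_3$ satisfies (i), so \eqref{eq:key} with $Z=A$ gives $|G\setminus F|\le2t$. As long as some $v\in A$ has more than $\sqrt n$ neighbors outside $F$, add $N(v)$ to $F$ and record $v$ in a set $K_4$. This stops with $|K_4|\le2t/\sqrt n$. Let $Z$ be the set of all vertices of $X$ with at most $\sqrt n$ neighbors outside the final $F$. Then $A\subseteq Z$, conditions (i) and (ii) hold, and $(Z,F)$ is determined by $(K_1,\dots,K_4)$.

Every vertex of $A$ has a neighbor in $F$, so it is within distance $3$ of $K=K_1\cup\dots\cup K_4$ in the Hasse diagram. Every vertex of $K\cup G$ is within distance $2$ of $A$. As $A$ is linked, for any $K_5\subseteq G$ the set $K\cup K_5\cup\{v_0\}$ is connected in the eighth power of the Hasse diagram. So, as $A$ varies, there are at most $2^{c_0s\ln n}$ tuples $(K_1,\dots,K_5)$ of total size at most $s\ge1$, where $c_0$ is a constant. Put $\tau=t/(4c_0\ln n)$. Taking $K_5=\emptyset$, we see that there are $2^{o(\tau)}$ possible pairs $(Z,F)$.

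If $|G\setminus F|\ge\tau$, then \eqref{eq:key} gives $|Z|\le g-\tau/2$, and we put $Z$ in $\mathcal Z$. These sets contribute at most $2^{g-\tau/3}$ to the sum. If $|G\setminus F|<\tau$, we put $A$ itself in $\mathcal Z$. In this case the tuple with $K_5=G\setminus F$ determines $G$, and hence the closed set $A$. There are at most $2^{t/2}$ such tuples, so these sets contribute at most $2^{g-t/2}$.
\end{proof}

We absorb all higher levels into a weight. For $A\subseteq R_{j+1}$, let $\mu(A)$ count the order ideals of the subposet $R_{\ge j+1}$ that meet $R_{j+1}$ exactly in $A$, and set
\[
w(A)=\mu(A)\,2^{-|\partial A|}.
\]

\begin{lemma}\label{lem:mult}
The weight of $A$ is the product of the weights of its components.
\end{lemma}

\begin{proof}
Let $v=(\gamma,T)$ lie above level $j+1$. Any two of its (R1) lower covers have a common lower cover. Fix $a\in T$. Each (R2) or (R3) lower cover $(\gamma',T')$ of $v$ shares the lower cover $(\gamma',T'\setminus\{a\})$ with $(\gamma,T\setminus\{a\})$. So $\partial v$ is linked, and it follows that above level $j+1$ the operator $\partial$ takes linked sets to linked sets. Hence the elements of $R_{j+1}$ below $v$ form a nonempty linked set.

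Each element of an ideal counted by $\mu(A)$ therefore lies over exactly one component of $A$, and comparable elements lie over the same one. Thus $\mu$ is multiplicative. Distinct components have disjoint sets of lower covers, so $w$ is multiplicative as well.
\end{proof}

\begin{prop}\label{prop:weights}
For all $j\ge m$ and $u\in R_j$,
\[
\sum_Aw(A)\,e^{|\partial A|/n^2}\,2^{0.4n\min\{|A|,3\}}\le n^{-3},
\]
where the sum is over the admissible linked sets $A\subseteq R_{j+1}$ with $u\in\partial A$.
\end{prop}

\begin{proof}
We use downward induction on $j$, starting where $R_{j+1}$ is empty. All subsets of $R_{j+2}$ are admissible. So for $Z\subseteq R_{j+1}$, Lemma~\ref{lem:mult} and the induction hypothesis give
\begin{equation}\label{eq:z}
\sum_{A\subseteq Z}\mu(A)=2^{|Z|}\sum_{\substack{A'\subseteq R_{j+2}\\ \partial A'\subseteq Z}}w(A')\le2^{|Z|}\prod_{\substack{A'\text{ linked}\\ \partial A'\subseteq Z}}(1+w(A'))\le2^{|Z|}e^{|Z|/n^3}.
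\end{equation}
Fix one of the at most $3n$ upper covers $v_0$ of $u$, and consider the sets $A\ni v_0$. Write $a=|A|$ and $g=|\partial A|$.

Suppose first that $g<n^4$. Then $a<n^4$ by Lemma~\ref{lem:expand}(1). There are $n^{O(a)}$ sets of size $a$, and $\mu(A)\le3^a$ by \eqref{eq:z}. By Lemma~\ref{lem:expand}(3), $g\ge an/2-O(1)$ for $a\le100$, and $g\ge an/18$ in general. The sets with $a\le100$ contribute at most $n^{O(1)}2^{-n/10}$. The others contribute at most $\sum_{a>100}n^{O(a)}2^{1.2n-an/19}=O(2^{-n})$.

For $g\ge n^4$, apply Lemma~\ref{lem:container} to the closures $[A]$, for each of the at most $g$ values of $t$, and use \eqref{eq:z} in each container. These sets contribute at most
\[
2^{1.2n}\sum_{g\ge n^4}g\,e^{2g/n^2}\,2^{-cg/(n\ln n)}=O(2^{-n}).
\]
The total is at most $n^{O(1)}2^{-n/10}\le n^{-3}$, with constants that do not depend on $j$.
\end{proof}

\section{Enumeration of Boolean quilts}\label{sec:boolean}

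Let $\up(x)$ be the number of elements covering $x$ in $P$. For an integer $s$, put $s_x=s+\rank x$ and $\omega_s(x)=2^{-s_x-\up(x)}$, and define
\[
L(s)=\sum_{x\ne\hat0}\binom n{s_x}\omega_s(x)\bigg(1+(n-s_x)\Big(\frac{s_x}2\,\omega_s(x)+\sum_{y\gtrdot x}\omega_s(y)\Big)\bigg).
\]
The exponent in Theorem~\ref{thm:B} is
\begin{equation}\label{eq:Lambda}
\Lambda=L(m)+L(n-m)-\binom n{m+1}\binom{m+1}2\sum_{x\text{ an atom}}2^{-n-2-2\up(x)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We set up a polymer model around the level $R_m$. An \emph{upper polymer} is a nonempty admissible linked set $A\subseteq R_{m+1}$, with weight $w(A)$ and boundary $\partial A\subseteq R_m$. A \emph{lower polymer} is the mirror image of a nonempty linked subset of $R_{n-m+1}$. It lies in $R_{m-1}$, has the weight of that subset, and its boundary is its set of upper covers. Two polymers are compatible if their boundaries are disjoint.

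Let $\mathcal D$ be the set of ideals $D$ of $R$ for which every component of $D\cap R_{m+1}$ is admissible. The components of $D\cap R_{m+1}$ and of $R_{m-1}\setminus D$ form a compatible family of polymers. Given this family, the boundary of an upper polymer must lie in $D$, the boundary of a lower polymer must avoid $D$, and the other elements of $R_m$ are unconstrained. By Lemma~\ref{lem:mult},
\[
|\mathcal D|=2^W\,\Xi.
\]

Proposition~\ref{prop:weights}, for $j=m$ and $j=n-m$, verifies the hypothesis of Theorem~\ref{thm:KP}. Here $\eta(A)$ is the size of the boundary divided by $n^2$, and $e^{\theta(A)}=2^{0.4n\min\{|A|,3\}}$. Each of the $O(2^n)$ singletons in $R_{m-1}\cup R_{m+1}$ is a polymer, and every cluster is incompatible with one of them. So the clusters of total size at least $3$ contribute $O(2^n2^{-1.2n})$ to $\ln\Xi$.

The same estimate holds for the partition function $\Xi'$ of the polymers of size at most $2$. Hence $\Xi'=(1-O(2^{-n/5}))\Xi$. The ideals counted by $2^W\Xi'$ contain $R_{\le m-2}$ and avoid $R_{\ge m+2}$, so they are quilts by Lemma~\ref{lem:R}. Thus all but a fraction $O(2^{-n/5})$ of the members of $\mathcal D$ are quilts.

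Next we evaluate the clusters of total size at most $2$. For $v\in R_{m\pm1}$, let $w_v=w(\{v\})$. For $u\ne v$, let $s(u,v)$ be the number of their common neighbors in $R_m$. Since $\mu=1$ on sets of size at most $2$,
\[
\ln\Xi=\sum_vw_v-\frac12\sum_vw_v^2+\sum_{\substack{\{u,v\}\text{ on}\\\text{one level}}}(2^{s(u,v)}-1)w_uw_v-\sum_{\substack{u\in R_{m+1},\,v\in R_{m-1}\\s(u,v)>0}}w_uw_v+O(2^{-n/5}).
\]
There are $O(2^n/\sqrt n)$ vertices, and each has $w_v=O(2^{-n/2})$. So the second sum is $O(n^{-1/2})$. A vertex $(x,i,T)\in R_{m+1}$ with $i<\rank x$ has at least $n$ lower covers, by (R1) and (R3). All terms involving such vertices also add up to $O(n^{-1/2})$.

The remaining vertices of $R_{m+1}$ are $(x,\rank x,T)$ with $|T|=m+\rank x$, which we abbreviate to $(x,T)$. The lower covers of $(x,T)$ are the $(x,\rank x,T\setminus\{a\})$ with $a\in T$ and the $(y,\rank y,T)$ with $y\gtrdot x$, so its weight is $\omega_m(x)$. Two such vertices $(x,T)$ and $(y,T')$ with $\rank x\le\rank y$ can share a lower cover in three ways:
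\begin{itemize}
\item $x=y$ and $|T\setminus T'|=1$;
\item $x\lessdot y$ and $T\lessdot T'$;
\item $x\ne y$ and $T=T'$.
\end{itemize}
There are $O(2^n/\sqrt n)$ pairs of the third kind, and they contribute $O(n^{-1/2})$. In the first two cases $s(u,v)=1$, and these pairs together with the single vertices contribute $L(m)$. By symmetry, $R_{m-1}$ contributes $L(n-m)+O(n^{-1/2})$.

A common neighbor $(x,i,T'')$ of two remaining vertices on opposite sides has both $i=\rank x$ and $i=1$. So $x$ is an atom, and the two vertices are $(x,1,T)$ and $(x,1,T')$ with $T'\subset T$, $|T|=m+1$ and $|T'|=m-1$. These pairs give the last term of \eqref{eq:Lambda}. Therefore $\ln\Xi=\Lambda+O(n^{-1/2})$. For even $n$, every ideal is in $\mathcal D$, and the formula follows.

Let $n$ be odd, so that $|R_m|=|R_{m+1}|=W$. Taking the complement of the mirror image is an involution on ideals that preserves quilts. Let $\mathcal D^*$ be the image of $\mathcal D$. It suffices to show that $\mathcal D\cup\mathcal D^*$ contains every ideal and that $\mathcal D\cap\mathcal D^*$ is negligible. By \eqref{eq:LYM},
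\begin{equation}\label{eq:hall}
|\partial A|\ge(1-O(1/n))|A|\qquad\text{for all }A\subseteq R_{m+1}.
\end{equation}
If $D\notin\mathcal D$, then \eqref{eq:hall}, applied to the closure of a component, gives $|\partial(D\cap R_{m+1})|>0.7W$. If $D\notin\mathcal D^*$, then more than $\frac34W$ elements of $R_m$ have no upper cover in $D$. These cannot both hold, so every ideal is in $\mathcal D\cup\mathcal D^*$.

For a uniformly random $D\in\mathcal D$, let $G$ be the union of the boundaries of its polymers. Since $\Xi\ge1$, Proposition~\ref{prop:weights} gives $\E e^{|G|/n^2}\le e^{2W/n^3}$. So $|G|<W/10$ except with probability $e^{-cW/n^2}$. Given the polymers, the elements of $R_m\setminus G$ belong to $D$ independently with probability $\frac12$. By \eqref{eq:hall} and Hoeffding's inequality, all but a fraction $e^{-cW/n^2}$ of the members of $\mathcal D$ satisfy
\[
|D\cap R_{m+1}|<W/5\le|R_m\setminus D|.
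\]
For $\mathcal D^*$ the same holds with the two outer quantities exchanged. Hence $|\mathcal D\cap\mathcal D^*|\le2e^{-cW/n^2}|\mathcal D|$, and the formula follows with $\kappa=2$.

The last assertion of the theorem holds because $W\sim b\binom nm$ and $\Lambda=O(2^{n/2})$.
\end{proof}

\begin{example}
For $P=C_1$ and even $n$, we get $W=\binom nm$ and
\[
\Lambda=\binom n{m+1}\big(2^{-n/2}+n^22^{-n-5}-n2^{-n-4}\big)+O(n^{-1/2}),
\]
in agreement with Korshunov's formula \cite{Kor}.
\end{example}

We now allow $P$ to vary with $n$. The upper bound below uses the container idea of Kleitman and Winston \cite{KW}, which was applied to Dedekind's problem by Balogh, Treglown and Wagner \cite{BTW}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $D_0\subseteq D_1$ be the ideals of the greatest and least quilts, respectively. For each $Z\subseteq R_m\cap(D_1\setminus D_0)$, the ideal $D_0\cup((R_{<m}\cup Z)\cap D_1)$ is a quilt, and different $Z$ give different quilts. An element $(x,i,T)\in R_m$ with $\rank x=r$ has $|T|=m+2i-1-r$. It lies in $D_1\setminus D_0$ exactly when $r+|T|-n<i\le|T|$, that is, when $r+1-m\le i\le n-m$. For $r\le m$ this is no restriction. For $r>m$, the numbers $n-|T|$ run over $m+2i'-1-(n-r)$ with $1\le i'\le n-r$. In both cases $x$ contributes $W_r$ elements, which proves the lower bound.

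The map $f\mapsto|T|-f$ shows that $d_r(B_n)=d_{n-r}(B_n)$. For the upper bound, it is therefore enough to prove that
\begin{equation}\label{eq:dr}
\log_2d_r(B_n)\le\big(1+O(n^{-1/4}\ln^2n)\big)W_r\qquad(1\le r\le m),
\end{equation}
and we may assume that $n$ is large. By Pascal's rule, $W_r$ is the sum of the $2r$ largest binomial coefficients $\binom{n-1}s$. In particular, $W_r\ge c\,2^n\min\{r/\sqrt n,1\}$ for an absolute constant $c$.

Suppose that $r\ge\sqrt{n\ln n}$. Then $W_r=(1-O(1/n))2^{n-1}$ by Hoeffding's inequality. For a Dedekind map $f$, the function $|T|-2f(T)$ vanishes at $\emptyset$ and changes by $\pm1$ along each cover. Galvin \cite{Gal} proved that there are $(2e+o(1))2^{2^{n-1}}$ such functions on $B_n$, and \eqref{eq:dr} follows.

Suppose that $r<\sqrt{n\ln n}$. Order $[r]\times B_n$ by (R1) and (R3), and encode $f$ by the ideal $D=\{(i,T):f(T)<i\}$. Start with $K=\emptyset$, and let $I$ always denote the ideal generated by $K$. As long as some $v\in D$ has at least $n^{3/4}$ lower covers outside $I$, add $v$ to $K$. At the end $|K|\le r2^nn^{-3/4}$, so the logarithm of the number of possible sets $K$ is
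\[
O(r2^nn^{-3/4}\ln n)=O(W_r\,n^{-1/4}\ln^2n).
\]
Also $I\subseteq D\subseteq I\cup Z$, where $Z$ is the set of $v\notin I$ with fewer than $n^{3/4}$ lower covers outside $I$. It remains to show that $|Z|\le(1+O(n^{-1/4}))W_r$. Only an exponentially small fraction of the elements have $|T|\notin[n/3,2n/3]$, so we discard these from $Z$.

Take a uniformly random maximal chain $T_0\lessdot\dots\lessdot T_n$ in $B_n$. Call $(i,T_s)\in Z$ \emph{good} if $I$ contains $(i,T_{s-1})$ and, when $i<r$, also $(i+1,T_{s+1})$. Given that $T$ is on the chain, an element $(i,T)\in Z$ is good with probability at least $1-3n^{-1/4}$. If $(i,T_s)$ is good, then $I$ contains $(i,T_{s'})$ for all $s'<s$, and $(i',T_{s'})$ for all $i'>i$ and $s'\le s+1$. So there are at most $r$ good elements, and their indices $s$ differ pairwise by at least $2$. By Pascal's rule, the sum of $\binom ns$ over the good elements is at most $W_r$. Its expectation is at least $(1-3n^{-1/4})|Z|$, which proves \eqref{eq:dr}.

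Finally, for $P=B_n$ we always have $W_r\le2^{n-1}$, and $W_{\rank x}\sim2^{n-1}$ for almost all $x$. So $W\sim2^{2n-1}$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection*{Short chains}
Theorem~\ref{thm:chain} holds for all $n\ge k$, but it gives the count up to a factor $1+o(1)$ only when $n/(b\sqrt k)\to\infty$. By Proposition~\ref{prop:sharp}, this is the limit of validity of $\nu\bar n^b$ for general posets. In particular, we do not obtain the growth rate of $|\ASM_{k,n}|$ when $k$ is proportional to $n$. We also do not know whether the equivalence in Corollary~\ref{cor:range} holds without the assumption $n\ge100b$.

\begin{open}
Is $|\quilt(P,C_n)|\ge\nu n^b$ for all $P$ and all $n\ge k$?
\end{open}

\subsection*{Two Boolean lattices}
The constants in Section~\ref{sec:containers} depend on $P$. When $P$ grows with $n$, we have only the logarithmic estimate of Theorem~\ref{thm:C}.

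\begin{open}
Determine $|\quilt(B_n,B_n)|$ up to a factor $1+o(1)$.
\end{open}

\begin{thebibliography}{BTW16}

\bibitem[Ash26]{Ash} R.~Ashkenazi, \emph{The number of antichains in $[t]^n$}, arXiv:2612.37176.

\bibitem[BK24]{BK} S.~C. Billey and M.~Konvalinka, \emph{Generalized rank functions and quilts of alternating sign matrices}, arXiv:2412.03236.

\bibitem[BTW16]{BTW} J.~Balogh, A.~Treglown, and A.~Z. Wagner, \emph{Applications of graph containers in the Boolean lattice}, arXiv:1602.05870.

\bibitem[Gal03]{Gal} D.~Galvin, \emph{On homomorphisms from the Hamming cube to $\mathbb Z$}, Israel J. Math. \textbf{138} (2003), 189--213.

\bibitem[GK04]{GK} D.~Galvin and J.~Kahn, \emph{On phase transition in the hard-core model on $\mathbb Z^d$}, Combin. Probab. Comput. \textbf{13} (2004), 137--164.

\bibitem[Har60]{Har} T.~E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

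\bibitem[HKR26]{HKR} H.~H\"ongesberg, M.~Konvalinka, and M.~Rubey, \emph{Properties of the quilt lattice}, Proceedings of FPSAC 2026, Article 84.

\bibitem[JMP24]{JMP} M.~Jenssen, A.~Malekshahian, and J.~Park, \emph{On Dedekind's problem, a sparse version of Sperner's theorem, and antichains of a given size in the Boolean lattice}, arXiv:2411.03400.

\bibitem[JPS26]{JPS} M.~Jenssen, J.~Park, and M.~Sarantis, \emph{On the number of antichains in $\{0,1,2\}^n$}, arXiv:2601.07650.

\bibitem[Kor81]{Kor} A.~D. Korshunov, \emph{The number of monotone Boolean functions}, Problemy Kibernet. \textbf{38} (1981), 5--108.

\bibitem[KP86]{KP} R.~Koteck\'y and D.~Preiss, \emph{Cluster expansion for abstract polymer models}, Comm. Math. Phys. \textbf{103} (1986), 491--498.

\bibitem[KW82]{KW} D.~J. Kleitman and K.~J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

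\bibitem[Lov79]{Lov} L.~Lov\'asz, \emph{Combinatorial problems and exercises}, North-Holland, 1979.

\bibitem[Sap91]{Sap} A.~A. Sapozhenko, \emph{On the number of antichains in multilevelled ranked posets}, Discrete Math. Appl. \textbf{1} (1991), 149--169.

\bibitem[Sta86]{Sta} R.~P. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. \textbf{1} (1986), 9--23.

\end{thebibliography}

\end{document}
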